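\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Periodic dimer models as compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a doubly periodic bipartite plane graph with Kasteleyn matrix $K$ and characteristic polynomial $P$. Two $\ZZ^2$-actions attached to $G$ have entropy equal to the logarithmic Mahler measure of $P$: the dimer model on $G$, and the shift on the compact abelian group $\Xi$ of circle-valued solutions of $xK=0$. We explain this coincidence by an explicit map. Extending the Bernardi map for spanning trees, we attach a divisor $\phi(M)$ to each perfect matching $M$. The rule $M\mapsto\phi(M)K^{-1}\bmod 1$ defines a continuous equivariant surjection onto the quotient of $\Xi$ by a finite-dimensional subgroup. It preserves entropy and carries the dimer measure to Haar measure.

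\medskip

Our main theorem concerns the case where $P$ has no zero on the unit torus, which includes the gaseous phase. Here no quotient is needed, and the map is an isomorphism of measure-preserving systems. The dimer model is therefore a compact abelian group, up to null sets. The cokernel of the infinite matrix $K$ acts by local moves, and the matchings that differ from a typical one in finitely many edges form a torsor for it. The proof rests on exponential decay of monomer correlations, which we also establish.
\end{abstract}

\maketitle

\section{Introduction}

The spanning trees of a finite connected graph are as numerous as the elements of its Picard group. For plane graphs this equality has a structural explanation: the group acts canonically and simply transitively on the trees. The action was found by Chan, Church and Grochow \cite{CCG} through rotor-routing \cite{HLMPPW}, and by Baker and Wang \cite{BW} through Bernardi's bijection \cite{Bernardi}. Spanning trees of plane graphs are a special case of perfect matchings of bipartite plane graphs \cite{KPW}, which are as numerous as the elements of the cokernel of a Kasteleyn matrix. Kuperberg \cite{Kuperberg} asked whether this equality also has a natural explanation, and Taylor \cite{Taylor} gave one for the graphs that come from spanning trees.

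\medskip

On an infinite periodic graph, cardinality is replaced by entropy and the finite group by a compact one. The numerical coincidence persists. Kenyon, Okounkov and Sheffield \cite{KOS} showed that the entropy of the dimer model is the logarithmic Mahler measure $m(P)$ of the characteristic polynomial. By the theorem of Lind, Schmidt and Ward \cite{LSW}, the same number is the entropy of the shift on the group
\[
\Xi=\{x\in(\RR/\ZZ)^{B} : xK=0\},
\]
where $B$ is the set of black vertices. The first case of this coincidence was noticed by Burton and Pemantle \cite{BP}, and it raises the question of whether the two systems are related by a natural map.

\medskip

The closest earlier results concern trees and sandpiles. Solomyak \cite{Solomyak} gave a direct proof of the equality of entropies for spanning trees of $\ZZ^d$, using maps defined on finite regions. Schmidt and Verbitskiy \cite{SV} constructed equivariant maps from sandpiles onto the corresponding groups. For dissipative sandpiles they deduced from \cite{MRS} that the map is almost one-to-one; see also \cite{Strasser}. Einsiedler and Schmidt \cite{ES} built symbolic covers of equal entropy for a general class of expansive algebraic actions, but for $\ZZ^2$-actions they obtained sofic covers only in particular examples. We know of no earlier map relating a general dimer model to its group.

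\medskip

In this paper we construct such a map $\Theta$. Call $G$ \emph{gapped} if $P$ has no zero on the unit torus. Equivalently, the shift on $\Xi$ is expansive.\footnote{In the language of \cite{KOS}, the uniform dimer measure is then gaseous or frozen. Parallel edges are allowed, so integer weights are included. Remark~\ref{rem:gas} explains how every gaseous Gibbs measure with rational weights is covered.} Our results are the following.

\begin{enumerate}
\item[(1)] (Theorem~\ref{thm:factor}) For every periodic graph, $\Theta$ is a continuous equivariant surjection from the space of perfect matchings onto $\Xi/N$, where $N$ is a finite-dimensional subgroup. It preserves entropy and sends the dimer measure to Haar measure.
\item[(2)] (Theorem~\ref{thm:iso}) If $G$ is gapped, then $N=0$ and $\Theta$ is an isomorphism of measure-preserving $\ZZ^2$-actions. Whether an edge lies in $M$ can be read from $\Theta(M)$ within distance $R$ of that edge, with error probability exponentially small in $R$.
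\item[(3)] (Theorem~\ref{thm:torsor}) If $G$ is gapped, the cokernel of $K$ acts by almost surely finite rotor moves. The matchings that differ from a typical $M$ in finitely many edges form a torsor for it.
\item[(4)] (Theorem~\ref{thm:confinement}) If $G$ is gapped, the monomer--monomer correlation decays exponentially.
\end{enumerate}

Statement (2) is the main result. It presents each of these expansive actions, up to null sets, as a shift of finite type. Unlike an isomorphism obtained from Ornstein theory, $\Theta$ is given by a formula and respects locality: two typical matchings differ in finitely many edges exactly when the difference of their images tends to zero at infinity. When $G$ is not gapped, as for lozenge tilings, we prove (1) but make no claim of injectivity.

\medskip

The idea behind (2) is that adding a chip at a white vertex is a symmetry of the dimer measure. The addition is carried out by a deterministic walk through matchings with two monomers, and no state of this walk is ever used twice. Hence the chance that one chip affects a distant edge is bounded by a monomer correlation. By (4) these chances are summable. So the matching near a point barely depends on the distant coordinates of its image in $\Xi$.

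\medskip

Section~\ref{sec:background} collects the facts we quote. Section~\ref{sec:divisor} defines the divisor of a matching and relates it to the Bernardi map, and Section~\ref{sec:factor} proves (1). Monomers are treated in Section~\ref{sec:monomers} and the walk in Section~\ref{sec:walk}. Statements (2) and (3) are proved in Section~\ref{sec:iso}.

\section{Background}
\label{sec:background}

\subsection{Periodic graphs and the dimer measure}

A \emph{periodic graph} is a connected bipartite graph $G$, possibly with parallel edges, drawn in the plane so that $\ZZ^2$ acts by color-preserving translations. We require that $G/\ZZ^2$ be a finite graph on the torus whose faces are discs, and that each of its edges lie in one of its perfect matchings.

Write $B$ and $W$ for the black and white vertices, $b(e)$ and $w(e)$ for the ends of an edge $e$, and $D$ for the maximum degree. Fix one vertex in each orbit. The \emph{cell} $[v]\in\ZZ^2$ of a vertex $v$ is the translation taking the fixed vertex of its orbit to $v$. Put $|v-v'|=|[v]-[v']|$ and $\kappa(e)=[w(e)]-[b(e)]$. The letters $C$ and $c$ denote positive constants that depend only on $G$ and these choices.

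\medskip

Let $\Omega$ be the compact space of perfect matchings of $G$. Let $G_L=G/L\ZZ^2$, and let $d_L(v,v')$ be the Euclidean distance between cells in $\ZZ^2/L\ZZ^2$. We identify the set $\Omega_L$ of perfect matchings of $G_L$ with the set of $L\ZZ^2$-periodic elements of $\Omega$. Let $Z_L=|\Omega_L|$, and let $\mu_L$ be the uniform measure on $\Omega_L$.

The \emph{dimer measure} $\mu$ is a weak limit point of the $\mu_L$; our arguments apply to any such limit point. It is translation invariant. It also inherits from the $\mu_L$ the \emph{Gibbs property}: replacing one perfect matching of a finite subgraph by another preserves $\mu$.

\subsection{Kasteleyn matrices}

Given a bipartite graph with signs $\eps(e)=\pm1$ on its edges, let $K(b,w)$ be the sum of the signs of the edges from $b$ to $w$. If the graph is finite and $K$ is square, then $\det K=\sum_M\sgn(M)$. Here $M$ runs over perfect matchings, and $\sgn(M)$ is the sign of the permutation times $\prod_{e\in M}\eps(e)$.

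On $G$ we fix periodic \emph{Kasteleyn signs}, meaning that the product around each face of length $2k$ is $(-1)^{k+1}$. For $z=(z_1,z_2)$, let $K(z)$ be the matrix of $G/\ZZ^2$ in which the edge $e$ contributes $\eps(e)z^{\kappa(e)}$. The \emph{characteristic polynomial} is $P(z)=\det K(z)$.

\medskip

For a matching $M$ of $G_L$, perfect or not, put $J(M)=\sum_{e\in M}\kappa(e)$. Let $Q$ be the set of vertices whose cells lie in a square of side $L$ centered near the origin. Lift each edge of $G_L$ so that $b(e)\in Q$, and define $n(e)\in\ZZ^2$ by $w(e)\in Q+Ln(e)$. For $M\in\Omega_L$ we have $J(M)=L\sum_{e\in M}n(e)\in L\ZZ^2$.

For $\theta\in\{\pm1\}^2$, the \emph{twisted signs} on $G_L$ are $\theta^{n(e)}\eps(e)$. We write $K_L^\theta$ and $\sgn^\theta$ for the resulting matrix and signs of matchings, and drop $\theta$ when it is $(1,1)$. The Fourier transform gives
\begin{equation}\label{eq:product}
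\sum_{M\in\Omega_L}\sgn^\theta(M)\,e^{\beta\cdot J(M)}=\pm\prod_{z^L=\theta}P(e^{\beta_1}z_1,e^{\beta_2}z_2),\qquad \beta\in\RR^2 .
\end{equation}
We use Kasteleyn's theorem on the torus in the following form; see \cite{CR} and \cite[\S3]{KOS}.

\begin{theorem}\label{thm:kasteleyn}
For $M\in\Omega_L$, the sign $\sgn(M)$ depends only on $J(M)/L$ modulo $2$. There are signs $c_\theta=\pm1$, depending on $L$, such that $\sum_\theta c_\theta\sgn^\theta(M)=2$ for all $M\in\Omega_L$.
\end{theorem}

Taking $L=1$ shows that $P$ is not the zero polynomial. We also quote two facts from \cite{KOS,Sheffield}, which are used only for the assertions about $N$ and entropy in Theorem~\ref{thm:factor}. First, $P$ has at most two zeros on the unit torus, because $P=0$ is a Harnack curve. Second, the entropy of $\mu$ and the topological entropy of $\Omega$ both equal $m(P)$, the mean of $\log|P|$ over the unit torus.

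\subsection{The algebraic action}

Let $\TT=\RR/\ZZ$ and $\ee(t)=e^{2\pi it}$. We write $\ZZ[B]$ and $\ZZ[W]$ for the finitely supported integer functions, and $(w)$ for the generator at $w$. The matrix $K$ acts from the right on functions on $B$ and from the left on functions on $W$. Define
\[
\Xi=\{x\in\TT^B: xK=0\},\qquad \Lambda=\ZZ[W]/\ZZ[B]K .
\]
The group $\Lambda$ is the \emph{Kasteleyn cokernel}. The dual group of $\Xi$ is $\ZZ[B]/K\ZZ[W]$, which is a module over $\ZZ[z_1^{\pm1},z_2^{\pm1}]$.

By \cite{LSW,Schmidt}, the shift on $\Xi$ has entropy $m(P)$, both topologically and for Haar measure. Entropy is additive in short exact sequences. It vanishes on the dual of a finitely generated module that is annihilated by two coprime polynomials.

\medskip

If $G$ is gapped, then $K(z)^{-1}$ is analytic near the unit torus. So $K$ has an inverse $K^{-1}$, on both $\ell^1$ and $\ell^\infty$, whose entries decay exponentially. In this case we put
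\[
\iota(\lambda)=\lambda K^{-1}\bmod 1\qquad(\lambda\in\ZZ[W]).
\]
This induces an isomorphism from $\Lambda$ onto the group of \emph{homoclinic points} of $\Xi$, those tending to zero at infinity; compare \cite{LS}. Indeed, if $\lambda K^{-1}$ is integer valued, then it is finitely supported. Conversely, a homoclinic point has a real lift $\tilde x$ tending to zero, and then $\tilde xK\in\ZZ[W]$.

\section{The divisor of a perfect matching}
\label{sec:divisor}

In this section we work with a finite bipartite graph that has equally many black and white vertices and arbitrary signs $\eps$. Choose a linear order on the edges at each black vertex. For an edge $e$, set
\[
q(e)=\sum_{e'<e}\eps(e')\,(w(e'))+\tfrac12\eps(e)\,(w(e)),
\]
where $e'$ runs over the earlier edges at $b(e)$. The \emph{divisor} of a perfect matching $M$ is the integer vector
\[
\phi(M)=\sum_{e\in M}\Bigl(q(e)-\tfrac12(w(e))\Bigr).
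\]
If $e'$ follows $e$ in the induced cyclic order at $b$, then
\begin{equation}\label{eq:increment}
q(e')-q(e)\equiv\tfrac12\eps(e)\,(w(e))+\tfrac12\eps(e')\,(w(e'))
\end{equation}
modulo the row of $K$ indexed by $b$. So the class of $\phi(M)$ in the cokernel depends only on the cyclic orders, up to a translation independent of $M$.

\medskip

The next lemma is the fundamental identity of Fox calculus. We claim no novelty for it. In topology it underlies the computation of Reidemeister torsion from a Heegaard diagram \cite{FJR}, and the case without cancellation corresponds to the strong Heegaard diagrams of \cite{GL}.

\begin{lemma}\label{lem:fox}
If $y\in\RR^W$ satisfies $Ky\in\ZZ^B$ and $y\notin\ZZ^W$, then
\[
\sum_M\sgn(M)\,\ee(\la\phi(M),y\ra)=0 .
\]
\end{lemma}

\begin{proof}
The sum is the determinant of the matrix $K_y$ in which an edge $e$ with white end $w$ contributes $\eps(e)\,\ee(\la q(e),y\ra-y_w/2)$. Let $v_w=\ee(y_w)-1$, so that $v\ne0$. Put $S=\sum_{e'<e}\eps(e')y_{w(e')}$. For either value of $\eps(e)$, the contribution of $e$ to $(K_yv)_{b(e)}$ is
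\[
\ee\bigl(S+\eps(e)y_w\bigr)-\ee(S).
\]
Summing over the edges at $b$ gives $(K_yv)_b=\ee((Ky)_b)-1=0$. Hence $K_y$ is singular.
\end{proof}

\begin{proposition}\label{prop:signedcount}
Suppose $\det K\ne0$. For every class $h\in\ZZ^W/\ZZ^BK$, the sum of $\sgn(M)$ over the perfect matchings with $\phi(M)\in h$ equals the sign of $\det K$.
\end{proposition}

\begin{proof}
The characters of the cokernel are the vectors $y\in\RR^W/\ZZ^W$ with $Ky\in\ZZ^B$. By Lemma~\ref{lem:fox}, the signed count has vanishing Fourier coefficient at every nontrivial character, so it is constant. Its total is $\det K$, and there are $|\det K|$ classes.
\end{proof}

\begin{remark}
For a finite plane graph with Kasteleyn signs, all perfect matchings have the same sign. If there is at least one, $\phi$ is then a bijection onto the cokernel.

This contains the planar torsor of \cite{BW}. Given a plane graph $\Gamma$, take its edges as black vertices. Take its vertices and faces, except for one incident root pair, as white vertices. An edge from $u$ to $v$, with faces $f$ on the right and $f'$ on the left, has row $(u)-(v)+(f)-(f')$, and we use this order. Perfect matchings correspond to spanning trees \cite{KPW}, and the cokernel is $\Pic^0(\Gamma)$. Modulo its row, the edge contributes $(u)-(v)$ to $\phi$ when it is matched to $v$ or $f$, and $0$ otherwise. So, up to sign and translation, $\phi$ is the indegree divisor of the orientation in which tree edges point away from the root and the other edges run clockwise around their fundamental cycles. Up to a further translation, this is the break divisor given by the Bernardi process.
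\end{remark}

\section{From dimers to the algebraic action}
\label{sec:factor}

Return to a periodic graph $G$, and fix periodic linear orders at its black vertices. The counterclockwise orders are a natural choice, but any choice will do. The formula of Section~\ref{sec:divisor} defines a bounded function $\phi(M)\in\ZZ^W$ for each $M\in\Omega$. Its value at $w$ depends only on the edges of $M$ near $w$.

\medskip

The matrix $K$ need not have a summable inverse. Following \cite{SV,LSV}, we therefore consider the submodule
\[
A=\{Ky: y\in\ell^1(W)\}\cap\ZZ[B],
\]
which contains $K\ZZ[W]$. Let $N\subset\Xi$ be its annihilator, so that $\Xi/N$ is dual to $A/K\ZZ[W]$. Since $P\neq0$, the operator $K$ is injective on $\ell^1(W)$. We may thus define $\Theta(M)\in\Xi/N$ to be the character
\[
Ky\longmapsto\la\phi(M),y\ra\bmod 1 .
\]
If $G$ is gapped, then $A=\ZZ[B]$ and $N=0$, and the definition becomes
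\[
\Theta(M)=\phi(M)K^{-1}\bmod 1 .
\]

\begin{theorem}\label{thm:factor}
For every periodic graph, the map $\Theta:\Omega\to\Xi/N$ is continuous, equivariant and surjective, and it carries $\mu$ to Haar measure. The group $N$ is finite-dimensional, and both systems have entropy $m(P)$.
\end{theorem}

\begin{proof}
Continuity and equivariance are immediate from the definition. A nontrivial character of $\Xi/N$ is given by some $y\in\ell^1(W)$ with $Ky\in\ZZ[B]$ and $y\notin\ZZ^W$. We must show that the continuous function $F(M)=\ee(\la\phi(M),y\ra)$ has mean zero under $\mu$.

For $\theta\in\{\pm1\}^2$ and white $w\in Q$, put
\[
y^\theta(w)=\sum_{n\in\ZZ^2}\theta^n\,y(w+Ln).
\]
Then $(K_L^\theta y^\theta)_b=\sum_n\theta^n(Ky)_{b+Ln}$ is an integer. Also $y^\theta$ is not integer valued once $L$ is large. Let $\phi^\theta$ be the divisor map of $G_L$ with the twisted signs, and put $F^\theta(M)=\ee(\la\phi^\theta(M),y^\theta\ra)$. Lemma~\ref{lem:fox} gives
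\[
\sum_{M\in\Omega_L}\sgn^\theta(M)F^\theta(M)=0 .
\]

The vectors $\phi(M)$ and $\phi^\theta(M)$ are uniformly bounded, and they agree on $Q$ except within bounded distance of its boundary. Since $y$ is summable, $\max_{M\in\Omega_L}|F(M)-F^\theta(M)|\to0$ as $L\to\infty$. By Theorem~\ref{thm:kasteleyn},
\[
\int F\,d\mu_L=\frac1{2Z_L}\sum_\theta c_\theta\sum_{M\in\Omega_L}\sgn^\theta(M)\bigl(F(M)-F^\theta(M)\bigr)\longrightarrow0 .
\]
Thus $\Theta_*\mu$ is Haar measure. The image of $\Theta$ is closed and has full measure, so it is all of $\Xi/N$.

\medskip

The zeros of $P$ on the unit torus form a finite set defined by real polynomial equations over $\QQ$, so their coordinates are algebraic. For $i=1,2$, choose a primitive integer polynomial $p_i(z_i)$ that vanishes at all of these zeros. By the {\L}ojasiewicz inequality, $p_i^k/P$ extends to a $C^2$ function on the torus when $k$ is large. It therefore has an absolutely convergent Fourier series.

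Cramer's rule now shows that $p_1^k$ and $p_2^k$ annihilate $\ZZ[B]/A$, which is the dual of $N$. So this module has finite rank as an abelian group, and $N$ is finite-dimensional with zero entropy. Hence $\Xi/N$ has entropy $m(P)$.
\end{proof}

\section{Confinement of monomers}
\label{sec:monomers}

For a finite bipartite graph with positive edge weights $a_e$, let $Z$ be the total weight of the perfect matchings. Let $Z(w,b)$ be the total weight of the matchings that miss exactly the white vertex $w$ and the black vertex $b$. We show that $Z(w,b)/Z$ decays exponentially on the tori $G_L$ when $G$ is gapped.

The first step superimposes two matchings and switches them along a path, as in Kuo's graphical condensation \cite{Kuo}.

\begin{lemma}\label{lem:switch}
If $f$ is an edge joining $b_1$ to $w_2$, then
\[
a_f\,Z(w_1,b_1)\,Z(w_2,b_2)\le 2\,Z\cdot Z(w_1,b_2).
\]
\end{lemma}

\begin{proof}
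If $w_1=w_2$ or $b_1=b_2$, this follows from $a_fZ(w_2,b_1)\le Z$. Otherwise let $M_i$ be a matching missing exactly $w_i$ and $b_i$. The component of $b_1$ in $M_1\triangle M_2$ is a path that goes from black to white along $M_2$ and from white to black along $M_1$. It must end at $w_1$ or at $b_2$.

Exchange the two matchings along this path, and then add $f$ to the second. If the path ends at $w_1$, the first matching becomes perfect and the second misses exactly $w_1$ and $b_2$. If it ends at $b_2$, the same holds with the two matchings interchanged. In each case the operation multiplies the total weight by $a_f$. It is undone by removing $f$ and exchanging along the path from $b_1$.
\end{proof}

Give the edge $e$ of $G_L$ the weight $e^{\beta\cdot\kappa(e)}$, so that a matching $M$ has weight $e^{\beta\cdot J(M)}$. Write $Z_L^\beta$ and $Z_L^\beta(w,b)$ for the corresponding sums, and drop $\beta$ when it is zero. The following bound does not require a gap.

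\begin{proposition}\label{prop:bounded}
For all $L$, $w$, $b$ and all $|\beta|\le1$, we have $Z_L^\beta(w,b)\le C\,Z_L^\beta$.
\end{proposition}

\begin{proof}
For white vertices $w,w'$ of $G_L$, let $\gamma(w,w')$ be the maximum of $a_fZ_L^\beta(w,b(f))/Z_L^\beta$ over the edges $f$ at $w'$. It suffices to bound $\gamma$. We have $\gamma(w,w)\le1$, and Lemma~\ref{lem:switch} gives
\begin{equation}\label{eq:supermult}
\gamma(w,w')\,\gamma(w',w'')\le2\gamma(w,w'').
\end{equation}
The weights are translation invariant. So for $t\in\ZZ^2$, iterating \eqref{eq:supermult} yields
\[
\gamma(w,w+t)^L\le2^{L-1}\gamma(w,w+Lt)=2^{L-1}\gamma(w,w)\le 2^{L-1}.
\]
Thus $\gamma(w,w'')\le2$ whenever $w''$ lies in the $\ZZ^2$-orbit $O$ of $w$. In view of \eqref{eq:supermult}, it remains to show that for every $w'$ there is some $w''\in O$ with $\gamma(w',w'')\ge c$.

\medskip

Fix $M\in\Omega_L$ and put $R_0=\{w'\}$. Let $S_j$ be the set of partners of $R_j$ in $M$, and let $R_{j+1}$ be the set of neighbors of $S_j$. We claim that $R_{j+1}$ meets $O$ for some $j\le C$.

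Averaging the perfect matchings of $G/\ZZ^2$ gives a periodic function $x_e\ge c$ on the edges, with sum $1$ at each vertex. Every edge leaving $S_j\cup R_{j+1}$ does so from $R_{j+1}$. So the sum of $x_e$ over these edges is
\[
|R_{j+1}|-|S_j|=|R_{j+1}|-|R_j| .
\]
Suppose $R_{j+1}$ misses $O$. Every vertex of $S_j$ is within bounded distance of $O$, and hence of one of the leaving edges. So there are at least $c|S_j|$ leaving edges, and $|R_{j+1}|\ge(1+c)|R_j|$. Since balls in $G_L$ grow at most quadratically, this can continue only for boundedly many steps. The claim follows.

\medskip

Thus $M$ has an alternating path of bounded length, beginning and ending with edges of $M$, from $w'$ to a black vertex $b$ adjacent to $O$. Switching along it gives a matching that misses exactly $w'$ and $b$, and changes the weight by a bounded factor. There are boundedly many possible paths, and $M$ is recovered from the path and the new matching. Hence $Z_L^\beta(w',b)\ge cZ_L^\beta$ for some such $b$, as required.
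\end{proof}

For the rest of this section $G$ is gapped. Fix $\eta\in(0,1]$ such that $P$ has no zeros in the region $|(\log|z_1|,\log|z_2|)|\le2\eta$. In this region we can write $P(z)=z^\nu e^{g(z)}$ with $\nu\in\ZZ^2$ and $g$ holomorphic. Call $M\in\Omega_L$ \emph{balanced} if $J(M)=L^2\nu$.

\begin{lemma}\label{lem:balanced}
For large $L$ and all $|\beta|\le\eta$, we have $Z_L^\beta\le3\,e^{L^2\nu\cdot\beta}Z_L$. The unbalanced matchings have $\mu_L$-measure at most $12e^{-\eta L}$.
\end{lemma}

\begin{proof}
The Laurent coefficients of $g$ satisfy $|g_n|\le Ce^{-2\eta|n|}$, and $\operatorname{Re}g_0=m(P)$. Summing $g$ over the $L^2$ points in \eqref{eq:product} retains only the terms with $n\in L\ZZ^2$. So the product in \eqref{eq:product} has absolute value
\[
(1+o(1))\,e^{L^2(m(P)+\nu\cdot\beta)},
\]
uniformly in $\theta$ and $|\beta|\le\eta$. By Theorem~\ref{thm:kasteleyn}, $Z_L^\beta$ is at most twice this quantity. Also $Z_L\ge|\det K_L|=(1+o(1))e^{L^2m(P)}$. This proves the first assertion.

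If $M$ is unbalanced, some coordinate of $J(M)-L^2\nu$ has absolute value at least $L$. The second assertion now follows from Markov's inequality with $\beta=(\pm\eta,0)$ and $\beta=(0,\pm\eta)$.
\end{proof}

\begin{theorem}\label{thm:confinement}
If $G$ is gapped and $L$ is large, then for all $w$ and $b$,
\[
Z_L(w,b)\le C\,e^{-\eta\,d_L(w,b)}\,Z_L .
\]
\end{theorem}

\begin{proof}
A matching that misses exactly $w$ and $b$ has $J=L^2\nu+t$ for some $t\equiv[b]-[w]\pmod L$. Let $n_t$ be the number of such matchings with a given $t$. Choose $\beta$ with $|\beta|=\eta$ and $\beta\cdot t=\eta|t|$. By Proposition~\ref{prop:bounded} and Lemma~\ref{lem:balanced},
\[
n_t\,e^{L^2\nu\cdot\beta+\eta|t|}\le Z_L^\beta(w,b)\le C\,e^{L^2\nu\cdot\beta}Z_L .
\]
Hence $n_t\le Ce^{-\eta|t|}Z_L$. Summing over the coset of $L\ZZ^2$ to which $t$ belongs gives the result.
\end{proof}

\section{Adding a chip}
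\label{sec:walk}

We now describe a walk that adds one chip to the class of $\phi(M)$. It plays the role of rotor-routing, and the argument for its termination is the usual one for complementary pivoting; compare \cite{VvS}. We work in the setting of Section~\ref{sec:divisor} and fix a white vertex $w_0$.

\medskip

A \emph{state} is a triple $(M^\circ,e,d)$. Here $M^\circ$ is a matching that misses exactly $w_0$ and one black vertex $b$, called the \emph{free} vertex. The edge $e$ is incident to $b$, and $d=\pm1$. To take a step, let $e'$ be the edge following $e$ in the cyclic order at $b$ if $d=1$, and the edge preceding it if $d=-1$.
\begin{itemize}
\item If $w(e')=w_0$, the walk stops. Its \emph{outcome} is the perfect matching $M'=M^\circ\cup\{e'\}$ together with the sign $s'=d\,\eps(e')$.
\item Otherwise let $e''$ be the edge of $M^\circ$ at $w(e')$. The next state is
\[
\bigl((M^\circ\smallsetminus\{e''\})\cup\{e'\},\ e'',\ -d\,\eps(e')\eps(e'')\bigr).
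\]
\end{itemize}
Given a perfect matching $M$ and a sign $s$, let $e_0$ be the edge of $M$ at $w_0$. The \emph{walk from} $(M,s)$ starts in the state $(M\smallsetminus\{e_0\},e_0,s\,\eps(e_0))$.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item[(a)] Every walk stops, and the map $(M,s)\mapsto(M',s')$ is injective. Counted over all walks, the number of times that a given vertex $b$ is free is at most $2D\,Z(w_0,b)$.
\item[(b)] The matchings $M$ and $M'$ have the same edge at $b$ unless $b$ is free at some time.
\item[(c)] We have $s'\sgn(M')=s\sgn(M)$.
\item[(d)] If $s'=s$, then $\phi(M')-\phi(M)\equiv s\,(w_0)$ modulo the rows of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A state $(M^\circ,e,d)$ is initial exactly when $w(e)=w_0$, and such a state has no predecessor. Any other state has at most one predecessor. Indeed, the edge added in the previous step must be the edge of $M^\circ$ at $w(e)$, and this determines the previous matching, direction and edge. So no state occurs twice, whether in one walk or in two. The last state of a walk is determined by its outcome. Finally, there are at most $2D\,Z(w_0,b)$ states in which $b$ is free.

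(b) Only the free vertex ever changes its edge.

(c) Define $\sgn(M^\circ)$ by completing $M^\circ$ with an auxiliary edge of sign $+1$ from the free vertex to $w_0$. A step changes the permutation by a transposition and multiplies the product of the edge signs by $\eps(e')\eps(e'')$. Hence $d\,\sgn(M^\circ)$ is constant along the walk. It equals $s\sgn(M)$ at the start and $s'\sgn(M')$ at the end.

(d) Follow the quantity $q(e)+\sum_{f\in M^\circ}q(f)$. By \eqref{eq:increment}, each step changes it by
\[
\tfrac12d\,\eps(e)\,(w(e))+\tfrac12d\,\eps(e')\,(w(e'))
\]
modulo rows. The new direction is chosen so that the second term of one step cancels the first term of the next. The total change is therefore $\frac12(s+s')(w_0)$. It is also equal to $\phi(M')-\phi(M)$, since $M$ and $M'$ cover the same white vertices.
\end{proof}

\section{The isomorphism and the torsor}
\label{sec:iso}

Throughout this section $G$ is gapped, except in the closing question.

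\subsection{The isomorphism}

\begin{theorem}\label{thm:iso}
If $G$ is gapped, the map $\Theta(M)=\phi(M)K^{-1}\bmod1$ is an isomorphism from the dimer model $(\Omega,\mu)$ to $\Xi$ with Haar measure, as measure-preserving $\ZZ^2$-actions.

More precisely, for every edge $e$ and every $R\ge1$, there is a continuous function $g$ of the coordinates $x_b$ with $|b-b(e)|\le R$ such that
\begin{equation}\label{eq:decode}
\int\bigl|\mathbf 1_{e\in M}-g(\Theta(M))\bigr|\,d\mu(M)\le Ce^{-\eta R/2}.
\end{equation}
\end{theorem}

We first invert $\Theta$ on periodic points. Let $\Xi_L$ be the group of $L\ZZ^2$-periodic points of $\Xi$. The map $\lambda\mapsto\lambda K_L^{-1}\bmod1$ identifies the cokernel of $K_L$ with $\Xi_L$. For $M\in\Omega_L$, it sends the class of $\phi(M)$ to $\Theta(M)$. Let $\iota_L(w)$ be the image of $(w)$.

\medskip

By Theorem~\ref{thm:kasteleyn}, all balanced matchings have the same sign. By Lemma~\ref{lem:balanced}, for large $L$ this is the sign of $\det K_L$, and
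\[
|\Xi_L|=|\det K_L|\ge(1-24e^{-\eta L})Z_L .
\]
Proposition~\ref{prop:signedcount} shows that every $x\in\Xi_L$ has a preimage in $\Omega_L$. Choose one and call it $\Psi(x)$.

Say that $x$ is \emph{regular} if all its preimages in $\Omega_L$ are balanced. The same proposition shows that a regular point has exactly one such preimage. If $x$ is uniform in $\Xi_L$, then:
\begin{itemize}
\item $x$ is regular with probability $1-O(e^{-\eta L})$;
\item $\Psi(x)$ is uniform on a subset of $\Omega_L$ of $\mu_L$-measure $1-O(e^{-\eta L})$.
\end{itemize}

\begin{lemma}\label{lem:influence}
Let $L$ be large and let $x$ be uniform in $\Xi_L$. For all $w$, $b$ and $s=\pm1$,
\[
\Prob\bigl(\Psi(x+s\,\iota_L(w))\text{ and }\Psi(x)\text{ have different edges at }b\bigr)\le Ce^{-\eta\,d_L(w,b)} .
\]
\end{lemma}

\begin{proof}
Let $M=\Psi(x)$, and let $(M',s')$ be the outcome of the walk from $(M,s)$ in $G_L$ with $w_0=w$. The points $x$ and $x+s\,\iota_L(w)$ are both uniform. By Lemma~\ref{lem:walk}(a), each matching $M'$ arises from at most two walks. So with probability $1-O(e^{-\eta L})$, both points are regular and $M'$ is balanced.

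In that case $M$ and $M'$ have the same sign. Lemma~\ref{lem:walk}(c) and (d) give $\Theta(M')=x+s\,\iota_L(w)$, and therefore $M'=\Psi(x+s\,\iota_L(w))$. By Lemma~\ref{lem:walk}(a) and (b), the probability that $M$ and $M'$ differ at $b$ is at most $C\,Z_L(w,b)/Z_L$. We conclude by Theorem~\ref{thm:confinement}, since $d_L(w,b)\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Fix $e$ and $R$. Let $b_0=b(e)$ and $B_R=\{b:|b-b_0|\le R\}$. For $x\in\Xi_L$, put $F_L(x)=\mathbf 1_{e\in\Psi(x)}$.

Call $\xi\in\Xi_L$ \emph{small} if each coordinate $\xi_b$ with $b\in B_R$ is at distance less than $1/D$ from $0$ in $\TT$. Lift such a $\xi$ to a vector $\tilde\xi$ on $G_L$ with entries in $[-\frac12,\frac12]$, and put $\lambda=\tilde\xi K_L$. Then $\lambda$ is an integer vector with $|\lambda_w|\le D/2$, and
\[
\xi=\sum_w\lambda_w\,\iota_L(w).
\]
If $d_L(w,b_0)\le R-C$, then $|\lambda_w|<1$, and so $\lambda_w=0$.

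Now add $\xi$ to a uniform point $x$ one chip at a time. Every intermediate point is uniform. So Lemma~\ref{lem:influence} gives, for each small $\xi$,
\begin{equation}\label{eq:stable}
\Prob\bigl(F_L(x+\xi)\ne F_L(x)\bigr)\le C\sum_{d_L(w,b_0)>R-C}e^{-\eta\,d_L(w,b_0)}\le Ce^{-\eta R/2}.
\end{equation}

\medskip

Choose a Lipschitz function $\rho:\TT^{B_R}\to[0,1]$ that equals $1$ near $0$ and vanishes unless all coordinates are at distance less than $1/D$ from $0$. For $u\in\TT^{B_R}$, define
\[
g_L(u)=\frac{\sum_{x'\in\Xi_L}\rho(x'|_{B_R}-u)\,F_L(x')}{\sum_{\xi\in\Xi_L}\rho(\xi|_{B_R})} .
\]
For $x\in\Xi_L$, the value $g_L(x|_{B_R})$ is a weighted average of $F_L(x+\xi)$ over small $\xi$, with weights independent of $x$. By \eqref{eq:stable}, the mean of $|F_L(x)-g_L(x|_{B_R})|$ is at most $Ce^{-\eta R/2}$.

Next, cover $\TT^{B_R}$ by finitely many cubes, so small that $\rho=1$ on differences of points in one cube. Some cube contains the restrictions of at least $c_R|\Xi_L|$ points of $\Xi_L$, where $c_R>0$ does not depend on $L$. Taking differences shows that the denominator of $g_L$ is at least $c_R|\Xi_L|$. So for fixed $R$, the functions $g_L$ are uniformly bounded and uniformly Lipschitz.

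Since $\Theta(\Psi(x))=x$ and the law of $\Psi(x)$ is within $o(1)$ of $\mu_L$ in total variation, we obtain
\[
\int\bigl|\mathbf 1_{e\in M}-g_L(\Theta(M)|_{B_R})\bigr|\,d\mu_L(M)\le Ce^{-\eta R/2}+o(1).
\]
Pass to a subsequence along which $\mu_L\to\mu$ and $g_L\to g$ uniformly. The limiting integrand is continuous on $\Omega$, so \eqref{eq:decode} follows.

\medskip

By \eqref{eq:decode} and the Borel--Cantelli lemma, each indicator $\mathbf 1_{e\in M}$ agrees almost surely with a Borel function of $\Theta(M)$. Thus $\Theta$ is injective on a Borel set of full measure. Theorem~\ref{thm:factor} completes the proof.
\end{proof}

\begin{corollary}
If $G$ is gapped, the functions $M\mapsto\ee(\la\phi(M),K^{-1}a\ra)$, for $a\in\ZZ[B]/K\ZZ[W]$, form an orthonormal basis of $L^2(\Omega,\mu)$.
\end{corollary}

\subsection{The torsor}

The rules of Section~\ref{sec:walk} also make sense on the infinite graph $G$. A \emph{finite modification} of $M\in\Omega$ is a perfect matching that differs from $M$ in finitely many edges.

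\begin{theorem}\label{thm:torsor}
If $G$ is gapped, there is a set $\Omega_0\subset\Omega$ of full $\mu$-measure, closed under translations and finite modifications, with the following properties.
\begin{enumerate}
\item[(a)] For all $M\in\Omega_0$, $w\in W$ and $s=\pm1$, the walk from $(M,s)$ with $w_0=w$ stops. Its outcome $\sigma_w^sM$ satisfies $\Theta(\sigma_w^sM)=\Theta(M)+s\,\iota((w))$.
\item[(b)] The maps $\sigma_w^{\pm1}$ commute and define an action of $\Lambda$ on $\Omega_0$. The finite modifications of any $M\in\Omega_0$ form a torsor for $\Lambda$.
\item[(c)] Two elements of $\Omega_0$ are finite modifications of each other if and only if the difference of their images is homoclinic.
\end{enumerate}
\end{theorem}

\begin{proof}
The first $k$ steps of the walk depend on finitely many edges. For a periodic matching and large $L$, they agree with the first $k$ steps of the walk in $G_L$. By Lemma~\ref{lem:walk}(a) and Theorem~\ref{thm:confinement}, the expected number of times under $\mu$ that $b$ is free during these steps is at most $Ce^{-\eta|w-b|}$. This bound is independent of $k$ and summable over $b$. So the walk has finite expected length.

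Hence there is a Borel set of full measure, contained in the support of $\mu$, on which $\Theta$ is injective and all walks stop. By the Gibbs property, we can remove a null set from it to obtain a set $\Omega_0$ closed under translations and finite modifications.

\medskip

Let $M\in\Omega_0$, and let $(M',s')$ be the outcome of a walk from $(M,s)$. Since $M$ is in the support of $\mu$, there are arbitrarily large $L$ for which some element of $\Omega_L$ agrees with $M$ on a box containing the whole walk. The same walk can then be run in $G_L$. It does not change $J$, because it replaces one matching of a finite subgraph of $G$ by another. Theorem~\ref{thm:kasteleyn} and Lemma~\ref{lem:walk}(c) therefore give $s'=s$. The computation in Lemma~\ref{lem:walk}(d), carried out in $G$, shows that $\phi(M')-\phi(M)\equiv s\,(w)$ modulo $\ZZ[B]K$. This proves (a).

\medskip

The map $\Theta$ is injective on $\Omega_0$, and $\iota$ is injective on $\Lambda$. So (a) shows that the $\sigma_w^{\pm1}$ define a free action of $\Lambda$, whose orbits consist of finite modifications. Conversely, if $M'$ is a finite modification of $M$, then $\lambda=\phi(M')-\phi(M)$ is finitely supported and $\Theta(M')=\Theta(M)+\iota(\lambda)$. Hence $M'=\lambda\cdot M$. This proves (b). Since $\iota(\Lambda)$ is the homoclinic group, (c) follows.
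\end{proof}

\subsection{Examples and the liquid phase}

\begin{remark}\label{rem:gas}
The square-octagon lattice has characteristic polynomial $5+z_1+z_1^{-1}+z_2+z_2^{-1}$, up to signs, so it is gapped.

More generally, give any periodic graph positive periodic rational weights $a_e$. By \cite{KOS}, each gaseous Gibbs measure corresponds to a bounded component of the complement of the amoeba. It is the limit of the torus measures with weights $a_ee^{\beta\cdot\kappa(e)}$, for any $\beta$ in that component. The component is open, so we may take $e^{\beta_1}$ and $e^{\beta_2}$ rational. Clear denominators, and replace each edge by as many parallel edges as its weight. The resulting graph is gapped. Its dimer measure is the given Gibbs measure, with an independent uniform choice of parallel copy for each dimer. Theorems~\ref{thm:iso} and~\ref{thm:torsor} apply to it.
\end{remark}

Without a gap, Theorem~\ref{thm:factor} still applies. For example, it gives an entropy-preserving map from lozenge tilings onto the algebraic action defined by $1+z_1+z_2$, modulo a finite-dimensional subgroup. Our proof of injectivity does not extend to this case, because it needs summable monomer correlations. The definition of $\Theta$ by summable functions $y$ may also discard information there. We leave the following open.

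\begin{question}
For which graphs in the liquid phase is $M$ almost surely determined by the values $\la\phi(M)-\int\phi\,d\mu,\,y\ra\bmod1$? Here $y$ runs over the functions with $Ky\in\ZZ[B]$ for which the sum converges in $L^2(\mu)$.
\end{question}

\end{document}
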